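# The Noether inequality for a foliated threefold of general type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a rank one foliation $\mathcal F$ of general type on a complex projective threefold satisfies $\operatorname{vol}(\mathcal F)\ge \frac16(p_g(\mathcal F)-1)$, and that equality occurs for every $p_g(\mathcal F)\ge2$. In rank two we prove $\operatorname{vol}(\mathcal F)>\frac16(p_g(\mathcal F)-3)$. The main tool is an estimate for the poles of the derivatives of the canonical map along the leaves. In dimension $n$, it gives a Noether inequality with the optimal slope $1/(n-1)!$ for minimal rank one foliations, whenever these derivatives define a map with fibers of dimension at most one.

## 1. Introduction

This paper is concerned with lower bounds for the volume of a foliation in terms of its geometric genus. The ground field is $\mathbb C$ unless another one is specified.

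For a surface $S$ of general type, Noether's inequality reads $\operatorname{vol}(S)\ge 2p_g(S)-4$. Its analogue for threefolds,
$$\operatorname{vol}(X)\ge \tfrac43p_g(X)-\tfrac{10}3,$$
is due to Chen–Chen–Jiang [CCJ20], with the last case settled by Chen–Hu–Jiang [CHJ25].

Let $\mathcal F$ be a foliation on a projective variety. Its geometric genus $p_g(\mathcal F)=h^0(K_{\mathcal F})$ and its volume $\operatorname{vol}(\mathcal F)=\operatorname{vol}(K_{\mathcal F})$ are computed on a birational model where $\mathcal F$ has canonical singularities, and do not depend on that model. Such models exist in dimension three [Can04, MP13]. One calls $\mathcal F$ *of general type* if its volume is positive. For surfaces, the following is known; see also [Xu25].

**Theorem 1.1** (Lü–Tan, Lü, Guo–Hu–Lü). *Let $\mathcal F$ be a rank one foliation of general type on a surface, and put $p=p_g(\mathcal F)$.*

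1. *One has $\operatorname{vol}(\mathcal F)\ge p-2$* [LT24].
2. *If the canonical image is a curve, then $\operatorname{vol}(\mathcal F)\ge (p-1)^2/p$* [LT24, Lü24].
3. *If $p>0$, then $\operatorname{vol}(\mathcal F)\ge 1/6$* [GHL26].

To our knowledge, no Noether inequality, even with unspecified constants, was known for foliations of rank one or two on threefolds. There are two difficulties. First, a fiber of the canonical map of a rank one foliation need not carry any induced foliation, so there is no evident induction on the dimension. Second, the existence of a uniform positive lower bound for volumes of foliations is open already on surfaces [HL21, Cas21]. The higher-dimensional bounds of [HJLL24] concern algebraically integrable foliations and depend on the volume of a leaf.

Our main result is the sharp inequality in rank one.

**Theorem 1.2.** *Let $\mathcal F$ be a rank one foliation of general type on a projective threefold. Then*
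$$\operatorname{vol}(\mathcal F)\ge\frac{p_g(\mathcal F)-1}{6}.\tag{1.1}$$
*For every integer $p\ge2$, equality holds for some $\mathcal F$ with $p_g(\mathcal F)=p$.*

The extremal foliations of Example 5.2 come from the differential equations $x''=6x^2+t^{4(p-1)}$. In rank two we obtain the same slope.

**Theorem 1.3.** *Let $\mathcal F$ be a rank two foliation of general type on a projective threefold, with $p=p_g(\mathcal F)\ge2$. Then*
$$\operatorname{vol}(\mathcal F)\ge\frac{(p-1)^3}{6p^2}>\frac{p-3}{6}.$$
*Moreover, (1.1) holds unless the canonical map is composed with a rational pencil.*

Thus foliated threefolds of general type satisfy a Noether inequality, and its optimal slope is $1/6$. In particular, their volume is at least $1/24$ once $p_g\ge2$. In rank one the minimum is exactly $1/6$.

Consider next a rank one foliation on a variety $X$ of any dimension $n$, with $p_g(\mathcal F)\ge 2$. A non-zero section of $K_{\mathcal F}$ determines a rational vector field $\delta$ generating $\mathcal F$. Let $k$ be the dimension of the canonical image. Let $d\ge k$ be the transcendence degree of the field generated by the affine coordinates of the canonical map and all their iterated $\delta$-derivatives.

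**Theorem 1.4.** *Let $\mathcal F$ be a rank one foliation with canonical singularities on a normal projective variety of dimension $n\ge2$. Assume that $K_{\mathcal F}$ is nef and big, $p=p_g(\mathcal F)\ge2$, and $d\ge n-1$.*

1. *If $k=1$, then*
$$\operatorname{vol}(\mathcal F)\ge\frac{(p-1)^n}{\prod_{j=1}^{n-1}\big(j(p-1)+1\big)}.\tag{1.2}$$
2. *If $k\ge2$, then $\operatorname{vol}(\mathcal F)\ge (p-k)/(n-k+1)!$.*
3. *In both cases,*
$$\operatorname{vol}(\mathcal F)\ge\frac1{(n-1)!}\Big(p-1-\sum_{j=1}^{n-1}\frac1j\Big).\tag{1.3}$$

*Equality occurs in (1.2) for all $n\ge3$ and $p\ge2$. For such $n$, neither the slope nor the constant term of (1.3) can be improved.*

**Remark 1.5.** (i) The hypothesis $d\ge n-1$ is automatic for $n=2$, where we recover Theorem 1.1(1) and (2). It can fail only if $\delta$ descends to a vector field, possibly zero, along a dominant rational map onto a variety of dimension between $1$ and $n-2$.

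(ii) On a threefold, a rank one foliation of general type with $\operatorname{vol}(\mathcal F)<\frac12p_g(\mathcal F)-\frac54$ must therefore have $k=d=1$.

(iii) We do not know whether Theorem 1.3 is sharp within rank two. We also leave open the case $d\le n-2$ for $n\ge4$.

In Section 2 we collect the facts needed about minimal models and generic fibers. In Section 3 we estimate the derivatives of the canonical map and prove Theorem 1.4. In Section 4 we extend Theorem 1.1(3) to surfaces over a differential field, which replaces the missing induction. In Section 5 we prove Theorems 1.2 and 1.3.

## 2. Preliminaries

### 2.1. Basic definitions

A foliation of rank $r$ on a normal variety $X$ is a saturated subsheaf $T_{\mathcal F}\subset T_X$ of rank $r$, closed under the Lie bracket. Its canonical class is defined by $\mathcal O_X(-K_{\mathcal F})=\det T_{\mathcal F}$. We only use $r=1,2$.

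Let $X$ be projective with function field $K$, and let $s$ be a non-zero section of $K_{\mathcal F}$ with divisor $D$. The inclusion $T_{\mathcal F}\subset T_X$ gives an $r$-vector field with values in $K_{\mathcal F}$. Dividing it by $s$, we get a rational $r$-vector field $\delta$, which we regard as an alternating $r$-derivation of $K$. For a prime divisor $E$ over $X$ with local ring $\mathcal O_E$, the pole order of $\delta$ along $E$ is the integer
$$m(E)=-\min\{\operatorname{ord}_E\delta(f_1,\dots,f_r): f_i\in\mathcal O_E\}.$$
On any normal model, $\sum m(E)E$ is a canonical divisor of the foliation. On $X$ it equals $D$.

If $D$ is $\mathbb Q$-Cartier, write $\operatorname{ord}_E D$ for the coefficient of $E$ in its pull-back. The discrepancy of $E$ is $m(E)-\operatorname{ord}_ED$. Thus $\mathcal F$ has *canonical singularities* exactly when $D$ is $\mathbb Q$-Cartier and
$$m(E)\ge\operatorname{ord}_ED\quad\text{for all }E.\tag{2.1}$$

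Suppose $ND=\operatorname{div}(h)$ on an affine open set $\operatorname{Spec}A$. Choose $\sigma$ with $\sigma^N=h$, and let $\tilde A$ be the integral closure of $A$ in $\tilde K=K(\sigma)$. We call $(\tilde A,\sigma)$ a *chart*. Since $D$ is integral, $\tilde A$ is étale over $A$ in codimension one. Étale locally it is a union of copies of the index one cover of $D$. Hence
$$v=\sigma\delta$$
is an $r$-derivation of $\tilde A$. For $r=1$ we shall use the following condition.

> $(*)$ Every point at which $2D$ is not Cartier lies in a chart on which $v(\tilde A)$ generates the unit ideal.

Charts and condition $(*)$ make sense for any derivation $\delta$ with $\delta(\mathcal O_X)\subset\mathcal O_X(D)$, over any field of characteristic zero.

### 2.2. Minimal models of foliated threefolds

We use the following published results.

**Theorem 2.1.** *Let $\mathcal F$ be a foliation of general type on a projective threefold.*

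1. *Suppose the rank is one. There is a projective birational model $X$ on which $\mathcal F$ has canonical singularities and $K_{\mathcal F}$ is nef, with the following property. At each closed point, either $X$ is smooth, or $X$ is a quotient of a smooth germ by $\mathbb Z/2$, or $\mathcal F$ is terminal* ([MP13], [CS25, Definition 2.32 and Proposition 8.1]).
2. *Suppose the rank is two. Every projective model is dominated by a smooth projective model on which $\mathcal F$ has simple, hence canonical, singularities* [Can04]. *Starting from such a model, the $K_{\mathcal F}$-minimal model program can be run with any choice of negative extremal rays, and it terminates. At each step the variety is projective, $\mathbb Q$-factorial and klt, and the foliation is canonical. The cone theorem holds, each negative ray being spanned by a curve $C$ with $-K_{\mathcal F}\cdot C\le6$* [Spi20, CS21, SS22].

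At a terminal closed point of a rank one foliation, a generator on the index one cover does not preserve the maximal ideal [CS25, Lemma 2.9]. Therefore the model in (1) satisfies $(*)$.

### 2.3. The canonical map and generic fibers

Let $\mathcal F$ have canonical singularities on a normal projective $n$-fold $X$, and let $D$ be nef and big. Assume $p=p_g(\mathcal F)\ge2$, and put
$$e=p-1,\qquad V=\{\varphi\in K:\operatorname{div}\varphi+D\ge0\}\cup\{0\}.$$
Then $1\in V$, $\dim V=p$, and $\sigma V\subset\tilde A$ on every chart. The space $V$ defines the canonical map $X\dashrightarrow\Sigma\subset\mathbb P^{e}$. Put $k=\dim\Sigma$, and let $L_0$ be the algebraic closure of $\mathbb C(V)$ in $K$.

Let $L\supset\mathbb C$ be any subfield which is algebraically closed in $K$. The *generic fiber* $S_L$ is the normalization of the closure of the image of $\operatorname{Spec}K\to X\times\operatorname{Spec}L$. It is a geometrically integral, geometrically normal projective variety over $L$ with function field $K$. Over $\operatorname{Spec}A\subset X$, it is the normalization of the subring $AL\subset K$ generated by $A$ and $L$. Its prime divisors are prime divisors over $X$ whose valuations are trivial on $L$.

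Let $D_L$ be the pull-back of $D$ to $S_L$, and let $\operatorname{vol}(D_L)>0$ be its top self-intersection number over $L$. This number is $1$ if $L=K$. It is also the top self-intersection of the pull-back of $D$ to a general fiber of any fibration representing $L\subset K$.

On a resolution of the canonical map, let $P$ be the pull-back of $D$ and $M$ that of a hyperplane. Both are nef, and $P-M$ is equivalent to an effective $\mathbb Q$-divisor. As $\Sigma$ is non-degenerate, $\deg\Sigma\ge p-k$. Hence
$$\operatorname{vol}(\mathcal F)=P^n\ge M^k\cdot P^{n-k}\ge(p-k)\operatorname{vol}(D_{L_0}).\tag{2.2}$$

The next lemma is due to Seidenberg [Sei66] for $r=1$. For $r=2$ it is essentially Kaledin's theorem on Poisson brackets [Kal09].

**Lemma 2.2.** *Let $R$ be a domain essentially of finite type over $\mathbb C$, and let $w$ be an alternating $r$-derivation of $R$, with $r\le2$. Then $w$ preserves the local ring $\mathcal O$ of every prime divisor on the normalization of $R$.*

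*Proof.* Only $r=2$ needs an argument. Choose $f_i\in R$ whose residues form a transcendence basis of the residue field of $\mathcal O$, and let $z$ be a uniformizer. The $df_i$ and $dz$ generate $\Omega_{\mathcal O/\mathbb C}$. We have $w(f_i,f_j)\in R$ and $w(z,z)=0$. Finally, $w(f_i,z)\in\mathcal O$ by Seidenberg's theorem for $w(f_i,\cdot)$. ∎

**Lemma 2.3.** *Let $E$ be a prime divisor of $S_L$.*

1. *If $r=1$ and $\delta(L)\subset L$, then $m(E)=\operatorname{ord}_ED$. In particular, $D_L$ is integral and $\delta(\mathcal O_{S_L})\subset\mathcal O_{S_L}(D_L)$.*
2. *If $L=L_0$, then $m(E)\le(r+1)\operatorname{ord}_ED$.*
3. *If $X$ is $\mathbb Q$-factorial, $L=\mathbb C(t)$ and $V=\langle1,t,\dots,t^e\rangle$, then $m(E)\le(1+1/e)\operatorname{ord}_ED$.*

*Proof.* Take a chart containing the generic point of the center of $E$. We apply Lemma 2.2 to a divisor of $\tilde K$ lying over $E$.

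(1) Since $v(L)\subset\sigma L$, the derivation $v=\sigma\delta$ preserves $\tilde AL$. Hence $m(E)\le\operatorname{ord}_ED$, and (2.1) gives equality.

(2) For $\varphi\in V$ we have $\sigma\,d\varphi=d(\sigma\varphi)-\varphi\,d\sigma$. Therefore $\sigma^rv=\sigma^{r+1}\delta$ preserves $\tilde A\,\mathbb C(V)$. This ring has the same normalization as $\tilde AL$.

(3) Let $T$ be the polar divisor of $t$ on $X$, so that $eT\le D$. Enlarge the chart by a root $\tau$ of a local equation of a multiple of $T$, so that $T$ pulls back to $\operatorname{div}\tau$. The cover is still étale in codimension one, and $\tau t\in\tilde A$. As in (2), and since $v$ is alternating, $\tau v$ preserves $\tilde AL$. Thus $m(E)\le\operatorname{ord}_E(D+T)$. ∎

### 2.4. A criterion for canonical singularities

For the examples we need a special case of [MP13, Facts I.ii.4 and III.i.3].

**Lemma 2.4.** *Let $v$ be a vector field with isolated zeros on a smooth variety of dimension at least two. Suppose its foliation is not canonical. Then there are a zero $q$ and $c\in\mathbb C$ such that all eigenvalues of the linear part at $q$ are positive integer multiples of $c$. If $c\ne0$, then $v$ acts semisimply on every $\mathfrak m_q/\mathfrak m_q^N$.*

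*Proof.* A divisor $E$ with negative discrepancy satisfies $v(\mathcal O_E)\subset\mathfrak m_E$, so its center is a zero $q$. Let $c$ be the residue of $v(z)/z$, where $z$ is a uniformizer of $\mathcal O_E$. Put $\mathfrak a_j=\{f\in\mathcal O_q:\operatorname{ord}_Ef\ge j\}$. Then $v$ acts on $\mathfrak a_j/\mathfrak a_{j+1}$ as multiplication by $jc$. These spaces are finite-dimensional, so $c\in\mathbb C$. By Izumi's inequality [Izu85], $\mathfrak a_j\subset\mathfrak m_q^N$ for large $j$. Hence $\prod_{0<i<j}(v-ic)$ annihilates $\mathfrak m_q/\mathfrak m_q^N$. ∎

Consider a well-formed weighted projective space with Euler field $\mathcal E$, and a polynomial vector field $w$ raising degrees by $e$. On the smooth orbifold chart $\{u=1\}$, where $u$ is a coordinate of weight $a$, the induced foliation is generated by
$$w_u=w-\tfrac1a\,w(u)\,\mathcal E.$$
If all these fields have isolated zeros, then $K_{\mathcal F}=\mathcal O(e)$. Canonicity can be checked on these charts [CS25, Lemma 2.8].

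## 3. The derivatives of the canonical map

In this section $\mathcal F$ has rank one, and the assumptions of §2.3 are in force.

### 3.1. Poles of the derivatives

For a surface and $j=1$, part (2) of the following lemma corresponds to the bound in [Lü24, Lemma 4.5] on the negative part of $K_{\mathcal F}$ along a canonical pencil.

**Lemma 3.1.** *Let $E$ be a prime divisor over $X$, and put $\nu=\operatorname{ord}_E$ and $a=\operatorname{ord}_ED$. Let $t\in V$ be non-constant and $j\ge1$. Assume $\nu(\delta^it)\ge0$ for $0\le i<j$.*

1. *One has $\nu(\delta^jt)\ge-(j+1)a$.*
2. *If $k=1$ and $\nu$ is trivial on $L_0$, then $\nu(\delta^jt)\ge-(j+1/e)a$.*

*Proof.* Take a chart at the center of $E$, and extend $\nu$ to $\tilde K$, with valuation ring $\mathcal O\supset\tilde A$. Then $\nu(\sigma)=a\ge0$. By induction,
$$v^i=\sigma^i\delta^i+\sum_{0<l<i}c_{il}\,\delta^l,\qquad c_{il}\in\tilde A.$$
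So $v^it\in\mathcal O$ for $i<j$, and $v^jt-\sigma^j\delta^jt\in\mathcal O$. It suffices to show $\nu(v^jt)\ge-a$ in (1), and $\nu(v^jt)\ge-a/e$ in (2).

(1) Expand $v^j(\sigma t)\in\tilde A$ by the Leibniz rule. All terms other than $\sigma v^jt$ lie in $\mathcal O$. Hence so does $\sigma v^jt$.

(2) Consider the ring homomorphism
$$\Phi:\tilde K\to\tilde K[[\varepsilon]],\qquad \Phi(f)=\sum_{i\ge0}\frac{v^if}{i!}\varepsilon^i.$$
It maps $\tilde A$ into $\mathcal O[[\varepsilon]]$. Write $\Phi(t)=t+g+h$, where $g\in\varepsilon\mathcal O[\varepsilon]$ has degree less than $j$ and
$$h=\frac{v^jt}{j!}\varepsilon^j+\cdots.$$
For $\varphi\in L_0$ put $\varphi^{(l)}=d^l\varphi/dt^l\in L_0\subset\mathcal O$. Then
$$\Phi(\varphi)=\sum_{l\ge0}\frac{\varphi^{(l)}}{l!}(g+h)^l.$$
Indeed, both sides are $\mathbb C$-algebra homomorphisms on $L_0$ which agree on $t$ and modulo $\varepsilon$, and $L_0$ is separable over $\mathbb C(t)$.

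Let $\varphi_0,\dots,\varphi_e$ be a basis of $V$. Expanding in powers of $h$ gives
$$\Phi(\varphi_i)=\sum_{l\ge0}b_{il}h^l,\qquad b_{il}\in\mathcal O[[\varepsilon]],\quad b_{il}\equiv\varphi_i^{(l)}/l!\pmod\varepsilon.$$
The Wronskian of the $\varphi_i$ is a non-zero element of $L_0$, hence a unit of $\mathcal O$. So the matrix $(b_{il})_{0\le i,l\le e}$ is invertible over $\mathcal O[[\varepsilon]]$. Some $\mathcal O[[\varepsilon]]$-linear combination of the $\Phi(\varphi_i)$ therefore has the form $h^e+\sum_{l>e}b_lh^l$.

The product of this combination with $\Phi(\sigma)$ lies in $\mathcal O[[\varepsilon]]$, because $\sigma\varphi_i\in\tilde A$. Its coefficient of $\varepsilon^{je}$ is $\sigma(v^jt/j!)^e$. Hence $a+e\,\nu(v^jt)\ge0$. ∎

### 3.2. The lower bound on the volume

Let $L_j$ be the algebraic closure in $K$ of $\mathbb C(V,\delta V,\dots,\delta^jV)$. Then $\delta L_j\subset L_{j+1}$, and the chain $L_0\subset L_1\subset\cdots$ increases strictly until it becomes stationary. Its union $L$ is the smallest $\delta$-stable subfield containing $V$ which is algebraically closed in $K$. Changing $s$ divides $V$ and $\delta$ by an element of $V$, so $L$ is independent of $s$. Its transcendence degree is $d$.

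We now cut $X$ by successive derivatives, a device familiar from multiplicity estimates for vector fields [Gab99].

**Proposition 3.2.** *Put $\beta=1/e$ if $k=1$, and $\beta=1$ otherwise. Then*
$$\operatorname{vol}(\mathcal F)\ge\frac{(p-k)\operatorname{vol}(D_L)}{\prod_{i=1}^{d-k}(i+\beta)}.$$

*Proof.* For each $j\ge1$, choose a transcendence basis of $L_j$ over $L_{j-1}$ inside $\delta^jV$. List these elements, in order of increasing $j$, as
$$\xi_i=\delta^{j_i}t_i,\qquad t_i\in V,\quad 1\le i\le d-k.$$
Since the chain increases strictly, $j_i\le i$.

Take a resolution of $X$ on which the canonical map and all $\xi_i$ are morphisms. Let $P,M$ be as in (2.2). Let $F_i$ be the polar divisor of $\xi_i$, which is nef, and put $Z_i=M^k\cdot F_1\cdots F_i$.

Fix $i$ and a prime divisor $E$ on the resolution. If $E$ does not dominate $\Sigma\times(\mathbb P^1)^{i-1}$ under the canonical map and $\xi_1,\dots,\xi_{i-1}$, then $Z_{i-1}\cdot E=0$. If it does, then $\operatorname{ord}_E$ is trivial on the algebraic closure of $\mathbb C(V,\xi_1,\dots,\xi_{i-1})$ in $K$. This field contains $L_{j_i-1}$. By Lemma 3.1, the coefficient of $E$ in $(i+\beta)P-F_i$ is then non-negative. Hence
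$$(i+\beta)\,Z_{i-1}\cdot P^{n-k-i+1}\ge Z_i\cdot P^{n-k-i}.$$

The class $Z_{d-k}$ is $\deg\Sigma$ times that of a general fiber over $\Sigma\times(\mathbb P^1)^{d-k}$. Thus $Z_{d-k}\cdot P^{n-d}\ge(p-k)\operatorname{vol}(D_L)$. Together with $P^n\ge Z_0\cdot P^{n-k}$, this proves the proposition. ∎

*Proof of the inequalities in Theorem 1.4.* If $d=n$, then $\operatorname{vol}(D_L)=1$. If $d=n-1$, then $D_L$ is an integral divisor of positive degree on a curve, by Lemma 2.3(1). So $\operatorname{vol}(D_L)\ge1$ in both cases. Extending the product in Proposition 3.2 to $i\le n-k$ gives (1) and (2).

The right side of (1.2), multiplied by $(n-1)!$, is
$$e\prod_{j=1}^{n-1}\Big(1+\frac1{je}\Big)^{-1}\ge e\prod_{j=1}^{n-1}\Big(1-\frac1{je}\Big)\ge e-\sum_{j=1}^{n-1}\frac1j.\tag{3.1}$$
For $k\ge2$ we have $(n-1)!/(n-k+1)!\ge k-1$ and $(k-1)(p-k)\ge p-2$. Then (2) gives $(n-1)!\operatorname{vol}(\mathcal F)\ge p-2$. This proves (3). ∎

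### 3.3. Examples with optimal slope

**Example 3.3.** *For all $n\ge3$ and $e\ge1$, there is a foliation with $p_g=e+1$, $k=1$ and $d=n$ attaining equality in (1.2).*

Put $a_j=je+1$. On $X=\mathbb P(1,a_0,\dots,a_{n-1})$, with coordinates $z,x_0,\dots,x_{n-1}$, consider
$$w=\sum_{j=0}^{n-2}x_{j+1}\partial_{x_j}+(x_0^{a_n}-z^{a_n})\,\partial_{x_{n-1}}.$$
This field raises degrees by $e$. We check its zeros against Lemma 2.4.

On $\{z=1\}$ the zeros are given by $x_0^{a_n}=1$ and $x_1=\dots=x_{n-1}=0$. The eigenvalues are the $n$-th roots of a non-zero number, so they are not positive multiples of one number.

At a zero on $\{z=0\}$ we have $w=\lambda\mathcal E$, that is,
$$x_{j+1}=\lambda a_jx_j\quad(j\le n-2),\qquad x_0^{a_n}=\lambda a_{n-1}x_{n-1}.$$
Thus $x_0\ne0$, and on $\{x_0=1\}$ we get $\lambda^na_0\cdots a_{n-1}=1$. There are finitely many such points. The Jacobian of $w-\lambda\mathcal E$ has the eigenvalue $-\lambda$ in the direction of $z$. Its other eigenvalues are $\lambda\rho$, where
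$$\prod_{j=0}^{n-1}(\rho+a_j)=a_1\cdots a_n.$$
The root $\rho=e$ belongs to the Euler direction. Removing it leaves the eigenvalues on the chart.

On the interval $[-a_{n-1},-a_0]$, the left side has absolute value at most $n!\,e^n<a_1\cdots a_n$. On each complementary half-line its derivative does not vanish. So there are at most two real roots, counted with multiplicity. As $n\ge3$, some eigenvalue has non-real ratio with $-\lambda$.

Therefore $\mathcal F$ is canonical and $K_{\mathcal F}=\mathcal O(e)$. We obtain
$$p_g(\mathcal F)=e+1,\qquad \operatorname{vol}(\mathcal F)=\frac{e^n}{a_1\cdots a_{n-1}}.$$
The canonical map is given by the powers of $t=x_0/z$. For $\delta=w/z^e$, the functions $\delta^jt=x_j/z^{a_j}$ generate $K$, so $d=n$.

The difference between the two ends of (3.1) tends to zero as $e\to\infty$. This proves the last assertions of Theorem 1.4.

## 4. The generic fiber is a surface

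The goal of this section is the following result. The derivation in it may act non-trivially on the ground field, and $v$ may vanish along curves.

**Theorem 4.1.** *Let $S$ be a normal projective surface over an algebraically closed field $\Bbbk$ of characteristic zero. Let $D$ be an effective integral divisor which is $\mathbb Q$-Cartier, nef and big. Suppose that a derivation $\delta$ of $\Bbbk(S)$ satisfies*
$$\delta(\Bbbk)\subset\Bbbk,\qquad\delta(\mathcal O_S)\subset\mathcal O_S(D),$$
*and condition $(*)$. Then $D^2\ge1/6$.*

For the nef model of a foliated surface, this is the theorem of Guo–Hu–Lü [GHL26]. As in their proof, the components of $D$ are treated by orbifold adjunction if they are invariant (see also [PS19]), and by a tangency count otherwise. The additional point is that the local analysis needs a foliation only modulo the equation of $D$.

### 4.1. The local structure

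For $q\in\operatorname{Supp}D$, let $r_q$ be the Cartier index of $D$ at $q$. Let $(\tilde{\mathcal O},\tilde{\mathfrak m})$ be the local ring of the index one cover. A generator of its cyclic Galois group multiplies $\sigma$, and hence $v=\sigma\delta$, by a primitive $r_q$-th root of unity $\zeta$. Note that $v(\Bbbk)\subset\sigma\Bbbk$.

We call $q$ a *zero* if $v(\tilde{\mathcal O})\subset\tilde{\mathfrak m}$. By $(*)$, every zero has $r_q\le2$.

**Lemma 4.2.** *Suppose $q$ is not a zero. Then $\tilde{\mathcal O}$ is regular. It has formal coordinates $x,y$ which are eigenvectors of the group, with $x$ of eigenvalue $\zeta^{-1}$, such that*
$$v\equiv(\text{unit})\cdot\partial_x\pmod\sigma.$$

*Proof.* Since $v(\Bbbk)\subset\tilde{\mathfrak m}$, there is an $x\in\tilde{\mathfrak m}$ with $vx$ a unit. We may take $x$ to be an eigenvector. Then $vx$ is an eigenvector and a unit, hence invariant, so $x$ has eigenvalue $\zeta^{-1}$.

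By Zariski's lemma [Zar65, Lemma 4], the completion of $\tilde{\mathcal O}$ has the form $R[[x]]$. Here $R$ is normal of dimension one, so $\tilde{\mathcal O}$ is regular. Complete $x$ to eigencoordinates $x,y_0$, and put $v_0=(vx)\partial_x+(vy_0)\partial_{y_0}$. Then $v-v_0$ acts only on coefficients, so its values are divisible by $\sigma$. The kernel of the non-vanishing $\Bbbk$-linear field $v_0$ is a power series ring in one variable, stable under the group. Take for $y$ a generator which is an eigenvector. ∎

A component $C$ of $D$ is *invariant* if $v$ preserves its ideal at the generic point.

### 4.2. Invariant components

**Lemma 4.3.** *If $C$ is invariant and $D\cdot C<1/6$, then $D\cdot C=0$ and $r_q\le2$ for all $q\in C$.*

*Proof.* It suffices to prove that $r_q\le2$ along $C$, since then $D\cdot C\in\frac12\mathbb Z_{\ge0}$.

On each chart, $v$ induces a $\Bbbk$-linear vector field on the preimage of $C$. If it vanishes identically, all points of $C$ are zeros and we are done. Assume it does not. By Seidenberg's theorem it lifts to the normalization.

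Let $C^\nu$ be the normalization of $C$, of genus $g$. For $b\in C^\nu$, let $\rho_b$ be the ramification index of the normalized preimage over $b$, and $z_b$ the vanishing order of $v$ there. If $ND$ is Cartier, the local tensors $v^{\otimes N}$ patch to a section of $T_{C^\nu}^{\otimes N}(ND)$. Its order at $b$ is $N(z_b+\rho_b-1)/\rho_b$. Hence
$$D\cdot C=2g-2+\sum_b\frac{z_b+\rho_b-1}{\rho_b}.$$

If $b$ lies over a point $q$ which is not a zero, Lemma 4.2 shows that the preimage of $C$ is $\{y=0\}$. Then $z_b=0$ and $\rho_b=r_q$.

If $b$ lies over a zero, then $\rho_b\le2$ and $z_b\ge1$. Indeed, if $z_b=0$, then $v$ would lower the least order of an element of $\tilde{\mathfrak m}$ on the branch. Thus
$$D\cdot C=2g-2+Z+\sum_i\Big(1-\frac1{r_i}\Big).\tag{4.1}$$
Here the $r_i\ge2$ are the non-trivial indices at points which are not zeros. The term $Z$ vanishes if $C$ contains no zero, and otherwise lies in $\{1,\frac32,2,\dots\}$.

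Suppose that $Z\ge1$ and some $r_i\ge3$. If $g\ge1$ or $Z\ge\frac32$, then (4.1) is at least $\frac16$. If $g=0$ and $Z=1$, nefness requires a second index, and (4.1) is at least $-1+\frac23+\frac12=\frac16$. Both contradict the hypothesis. This proves the lemma when $C$ contains a zero.

It remains to exclude the case $Z=0$. Then $C$ is smooth, and some multiple $NC$ is Cartier. For a local equation $h$ of $NC$, the function $vh/h$ is regular on the chart. Let $\omega_h$ be the one-form on the preimage of $C$ with $\omega_h(v)=vh/h$. It is regular, independent of $\sigma$ and Galois invariant, so it descends to a regular form on $C$. For a unit $u$ we have $\omega_{uh}=\omega_h+du/u$. Thus $\mathcal O_C(NC)$ has a connection, and $C^2=0$, as in the Camacho–Sad formula.

By the Hodge index theorem, $D\cdot C>0$. So (4.1) lies strictly between $0$ and $\frac16$. This forces $g=0$ and exactly three indices $r_1\le r_2\le r_3$, with
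$$\frac56<\frac1{r_1}+\frac1{r_2}+\frac1{r_3}<1.\tag{4.2}$$

At these three cyclic quotient singularities, $C$ is the image of a coordinate axis. The minimal resolution gives $C^2\equiv\sum q_i/r_i \pmod{\mathbb Z}$, with integers $q_i$ prime to $r_i$. Since $C^2=0$, each $r_i$ divides the least common multiple of the other two.

By (4.2), the pair $(r_1,r_2)$ is $(2,3)$, $(2,4)$, $(2,5)$ or $(3,3)$. Divisibility then gives $r_3=6,4,10,3$ respectively. None of these triples satisfies (4.2). ∎

### 4.3. Non-invariant components

*Proof of Theorem 4.1.* Suppose $D^2<1/6$. By nefness, Lemma 4.3 applies to every invariant component of $D$.

Let $C$ be a non-invariant component of multiplicity $a$. If $\sigma=uh^a$, with $h$ an equation of the preimage of $C$ at a smooth point of a chart, then
$$v^a\sigma\equiv a!\,u\,(vh)^a\pmod h.\tag{4.3}$$
So the regular function $v^a\sigma$ does not vanish identically on this preimage. Multiplying $\sigma$ by a unit multiplies its restriction by the $(a+1)$-st power of that unit. Suitable powers of these functions therefore patch to a section of a multiple of $(a+1)D$ on $C^\nu$. Counting its zeros gives
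$$(a+1)\,D\cdot C=\sum_{q\in C}\frac1{r_q}\sum_\gamma\operatorname{ord}_\gamma(v^a\sigma),$$
where $\gamma$ runs over the branches above $C$ on the index one cover at $q$.

The invariant components have degree zero, so
$$D^2=\sum_q\frac{c_q}{r_q},\qquad c_q=\sum_\gamma\frac{a_\gamma}{a_\gamma+1}\operatorname{ord}_\gamma(v^{a_\gamma}\sigma).$$
Now $\gamma$ runs over all non-invariant branches of $\{\sigma=0\}$ above $q$, and $a_\gamma$ is the multiplicity of $\gamma$. We reach a contradiction by showing that each non-zero term $c_q/r_q$ is at least $1/6$.

If $r_q\le2$, this is clear, since $c_q\ne0$ implies $c_q\ge\frac12$.

Let $r_q\ge3$. Then $q$ is not a zero and lies on no invariant component. In the coordinates of Lemma 4.2, write
$$\sigma=(\text{unit})\prod_{\gamma=1}^{b}h_\gamma^{a_\gamma},\qquad l_\gamma=\operatorname{ord}_xh_\gamma(x,0),\qquad l=\sum a_\gamma l_\gamma,$$
with the $h_\gamma$ irreducible. No branch is $\{y=0\}$, because (4.3) would vanish on it. So $l$ is finite. The monomial $x^l$ occurs in $\sigma$, and comparing eigenvalues gives $\zeta^{-l}=\zeta$. Hence
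$$r_q\le l+1.$$

On $\gamma$, the function $vh_\gamma$ is a unit times $\partial_xh_\gamma$. Reduction modulo $y$ shows that
$$\operatorname{ord}_\gamma(\partial_xh_\gamma)=\dim_\Bbbk\Bbbk[[x,y]]/(h_\gamma,\partial_xh_\gamma)\ge l_\gamma-1.$$
By (4.3),
$$c_q\ge\frac12\sum_\gamma\Big(a_\gamma(l_\gamma-1)+\sum_{\gamma'\ne\gamma}a_{\gamma'}\Big)=\frac12\Big(l+(b-2)\sum_\gamma a_\gamma\Big).$$
There are three cases.

- If $b\ge2$, then $c_q\ge l/2\ge(l+1)/6$.
- If $b=1$ and $l_1\ge2$, then $l\ge2$ and $c_q\ge l/4\ge(l+1)/6$.
- If $b=1$ and $l_1=1$, then (4.3) is a unit and $c_q=0$.

In each case $c_q=0$ or $c_q/r_q\ge1/6$. This contradicts $0<D^2<1/6$. ∎

## 5. The Noether inequalities for threefolds

### 5.1. Foliations of rank one

*Proof of (1.1).* We may assume $p\ge2$ and work on the model of Theorem 2.1(1).

Suppose $d\ge2$. According as $k=1,2,3$, Theorem 1.4 bounds the volume below by
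$$\frac{e}{(1+1/e)(2+1/e)},\qquad\frac{p-2}2,\qquad p-3.$$
Since $p\ge k+1$, each of these is at least $e/6$.

Suppose $d=1$, so that $L=L_0$ is stable under $\delta$. Let $\Bbbk$ be an algebraic closure of $L$, and put $S=S_L\otimes_L\Bbbk$. The derivation $\delta$ extends uniquely to $\Bbbk(S)$ and preserves $\Bbbk$. By Lemma 2.3(1), the pull-back $D_S$ of $D$ is integral and $\delta(\mathcal O_S)\subset\mathcal O_S(D_S)$.

A point where $2D_S$ is not Cartier maps to a point of $X$ where $2D$ is not Cartier. A chart on $X$ is a subring of a chart on $S$ with the same $\sigma$. So condition $(*)$ passes from $X$ to $S$. Theorem 4.1 gives $\operatorname{vol}(D_L)\ge1/6$, and (2.2) gives $\operatorname{vol}(\mathcal F)\ge e/6$. ∎

### 5.2. Foliations of rank two

We first construct a model to which Theorem 4.1 applies.

**Lemma 5.1.** *Let $\mathcal F$ be a rank two foliation of general type on a threefold, with $p\ge2$ and $k=1$. Let $B$ be the smooth projective curve with function field $L_0$. There is a projective birational model $Y\to B$, with $\mathcal F$ canonical, such that the restriction of $D'=\sum_{E\subset Y}m(E)E$ to the generic fiber has volume at least $1/6$.*

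*Proof.* Start with a smooth model over $B$ on which $\mathcal F$ has simple singularities. Let $F$ be the class of a fiber. If $K_{\mathcal F}+6F$ is not nef, it is negative on a $K_{\mathcal F}$-negative extremal ray. This ray is spanned by a curve $C$ with $-K_{\mathcal F}\cdot C\le6$, so $F\cdot C=0$. The corresponding step of the minimal model program thus takes place over $B$.

By Theorem 2.1(2), we reach a model $Y$ on which $K_{\mathcal F}+6F$ is nef. The divisor $D'$ is effective, and it is nef and big on the generic fiber.

Choose a non-constant $t\in L_0$. Then $\delta_1=\delta(t,\cdot)$ is an $L_0$-linear derivation, with poles bounded by $D'$ on the generic fiber. By Theorem 4.1, it remains to check $(*)$ for $\delta_1$.

Let $\Gamma\subset Y$ be a curve dominating $B$, along which $D'$ is not Cartier. The program is not an isomorphism at the generic point of $\Gamma$, since it started from a smooth variety. By the negativity lemma [CS25, Lemma 2.7],
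$$\text{every divisor with center }\Gamma\text{ has positive discrepancy.}\tag{5.1}$$

A klt variety has quotient singularities in codimension two [GKKP11, Proposition 9.3]. At a general point of $\Gamma$, we can therefore write $Y=U/G$ with $G\ne1$. Here $U$ is smooth with coordinates $x,y,t$, the group $G$ acts linearly on $x,y$, and it acts freely outside $\tilde\Gamma=\{x=y=0\}$. The bivector $v=\sigma\delta$ is regular on $U$.

We claim that $v_1=v(t,\cdot)$ does not vanish along $\tilde\Gamma$. Suppose that it does.

If $v(x,y)$ also vanishes along $\tilde\Gamma$, then $v$ is regular on the blow-up of $\tilde\Gamma$. The exceptional divisor induces a divisor $E$ over $Y$ with $m(E)\le\operatorname{ord}_ED'$. This contradicts (5.1).

Otherwise, the foliation on $U$ is smooth and transverse to $\tilde\Gamma$ at a general point. Each local leaf contains a fixed point of $G$, so a local first integral is $G$-invariant. The foliation on $Y$ is then locally given by the projection $(\mathbb C^2/G)\times\mathbb C\to\mathbb C$. The minimal resolution of $\mathbb C^2/G$ has non-positive discrepancies, again contradicting (5.1).

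Thus $v_1f$ is a unit for some function $f$ on $U$. Averaging $f$ over the subgroup fixing $\sigma$ gives such a function on the index one cover. This proves $(*)$. ∎

*Proof of Theorem 1.3.* Let $X$ be a minimal model given by Theorem 2.1(2).

If $k=3$, then (2.2) gives $\operatorname{vol}(\mathcal F)\ge p-3\ge e/6$.

If $k=2$, the curve $S_{L_0}$ has a prime divisor $E$ with $\operatorname{ord}_ED>0$. By (2.1), the integer $m(E)$ is at least $1$. Lemma 2.3(2) gives $\operatorname{ord}_ED\ge1/3$. Hence $\operatorname{vol}(\mathcal F)\ge(p-2)/3\ge e/6$.

Let $k=1$, and take $Y\to B$ and $D'$ from Lemma 5.1. Put $\lambda=1$ if $g(B)>0$, and $\lambda=1+1/e$ if $g(B)=0$. We claim that every prime divisor $E$ of $S_{L_0}$ satisfies
$$\operatorname{ord}_ED'\le m(E)\le\lambda\operatorname{ord}_ED.\tag{5.2}$$
The first inequality is (2.1) on $Y$. If $g(B)>0$, the map $X\dashrightarrow B$ is a morphism, because $X$ has rational singularities. Then $E$ lies on $X$, and $m(E)=\operatorname{ord}_ED$. If $g(B)=0$, the moving part of $|K_{\mathcal F}|$ comes from $|\mathcal O_{\mathbb P^1}(e)|$. We may choose $s$ so that $V=\langle1,t,\dots,t^e\rangle$, and Lemma 2.3(3) applies.

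By (5.2), for sufficiently divisible $j$, every section of $jD'$ on the generic fiber of $Y$ is a section of $j\lambda D_{L_0}$ on $S_{L_0}$. So $\lambda^2\operatorname{vol}(D_{L_0})\ge1/6$. Now (2.2) gives
$$\operatorname{vol}(\mathcal F)\ge\frac{e}{6\lambda^2}\ge\frac{e^3}{6(e+1)^2}>\frac{e-2}6.\qquad∎$$

### 5.3. Examples on the Noether line

**Example 5.2.** *For every $e\ge1$, there is a rank one foliation with canonical singularities on a threefold such that $p_g(\mathcal F)=e+1$ and $\operatorname{vol}(\mathcal F)=e/6$.*

Let $X=\mathbb P(1,1,2e,3e)$, with coordinates $s_0,s_1,x,y$. Put $g=s_1^{4e}$ and
$$w=s_0^{e+1}\partial_{s_1}+y\,\partial_x+(6x^2+g)\,\partial_y.$$
This field raises degrees by $e$. We have $h^0(\mathcal O(e))=e+1$ and $\mathcal O(e)^3=e/6$. It therefore suffices to show that the zeros are isolated and that none satisfies the conclusion of Lemma 2.4.

There is no zero on $\{s_0=1\}$, where $w(s_1)=1$. On $\{s_1=1\}$ the zeros are given by $s_0=y=0$ and $6x^2+1=0$. The eigenvalues there are $0$ and $\pm\sqrt{12x}$, which are not positive multiples of one number. The point $[0:0:0:1]$ is not a zero, since $w(x)=y$.

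The remaining points lie on $\{s_0=s_1=0\}$ in the chart $\{x=1\}$. The generator on this chart is $v=w-\frac y{2e}\mathcal E$, so
$$vs_0=-\frac y{2e}s_0,\qquad vs_1=-\frac y{2e}s_1+s_0^{e+1},\qquad vy=6+g-\frac32y^2.$$
The zeros have $y=\pm2$, and they are exchanged by the group of the chart. At $y=2$ the eigenvalues are $-1/e,-1/e,-6$. We must therefore show that $v$ does not act semisimply. This is the classical obstruction to the Painlevé property for $x''=6x^2+g(t)$ when $g''\ne0$.

Set
$$f=\tfrac12y^2-2-g+w(g).$$
The forms $g$, $w(g)$ and $w^2(g)$ in $s_0,s_1$ have degrees $4e$, $5e$ and $6e$. A direct computation gives
$$vf=-3yf+\Big(\frac y2-1\Big)w(g)+w^2(g),\qquad w^2(g)=4e(4e-1)\,s_0^{2e+2}s_1^{4e-2}\ne0.$$

The functions $s_0,s_1,f$ are local coordinates at the zero. Give them weights $1,1,6e$, and let $I_j$ be the ideal generated by the monomials of weight at least $j$. Since $y^2-4=2(f+g-w(g))$, we have $y-2\in I_{4e}$. Therefore
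$$vs_i\equiv-s_i/e\pmod{I_2},\qquad vf\equiv-6f+w^2(g)\pmod{I_{6e+1}}.$$

So $v$ preserves each $I_j$, and $v+6$ is non-zero and nilpotent on $I_{6e}/I_{6e+1}$. This space is a subquotient of $\mathfrak m/\mathfrak m^{6e+1}$, so the action of $v$ is not semisimple. By Lemma 2.4 the foliation is canonical. This completes the example and the proof of Theorem 1.2.
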